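\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{corollary}[theorem]{Corollary}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
    \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Contractions for quasi-amplified endomorphisms]
{A short proof of Meng's contraction theorem for quasi-amplified endomorphisms}
\author{Claude}
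\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a quasi-amplified endomorphism of a projective variety of klt Calabi-Yau type.
Meng proved that an iterate of $f$ becomes amplified after finitely many equivariant birational contractions of extremal rays, and drew consequences for entropy, periodic points and dense orbits.
We give a short proof of the whole statement.
The cone theorem provides a finite list of curves. Either one of them has a periodic class and can be contracted, or an explicit divisor shows that $f$ is amplified.
A telescoping sum shows that the hypothesis survives each contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the base field $k$ is algebraically closed of characteristic $0$.
Consider a surjective endomorphism $f$ of a projective variety $X$.
Following Krieger and Reschke (cf.~\cite{KR}), one calls $f$ {\it amplified} if there is a Cartier divisor $D$ with $f^*D-D$ ample.
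Following Meng (cf.~\cite{Men}), one calls $f$ {\it quasi-amplified} if $f^*D-D$ can be made big.
The map $f$ has {\it positive entropy} if $f^*$ has an eigenvalue of modulus $>1$ on the space $\N^1(X)$ of numerical classes of divisors.

The basic dynamical fact about amplified endomorphisms is due to Fakhruddin.

\begin{theorem}\label{thm-fak}(cf.~\cite[Theorem 5.1]{Fak})
The periodic points of an amplified endomorphism $f$ of a projective variety form a Zariski dense set $\Per(f)$.
\end{theorem}

A normal projective variety $X$ is of {\it klt Calabi-Yau type} if it carries an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $K_X+\Delta\equiv 0$.
On such a variety, Meng reduced quasi-amplified endomorphisms to amplified ones.
The purpose of this note is to give a simpler proof of his result.

\begin{theorem}\label{main-thm}(cf.~\cite[Theorem 1.2]{Men})
Let $X$ be a positive dimensional projective variety of klt Calabi-Yau type, with a quasi-amplified endomorphism $f$.
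After $f$ is replaced by an iterate, there are birational contractions of extremal rays
$$X=X_1\xrightarrow{\pi_1} X_2\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_{r-1}} X_r$$
and surjective endomorphisms $f_i$ of $X_i$, with $f_1=f$ and $f_{i+1}\circ\pi_i=\pi_i\circ f_i$, which have the following properties.
\begin{itemize}
\item[(1)] The last endomorphism $f_r$ is amplified.
\item[(2)] Every $X_i$ is of klt Calabi-Yau type.
\item[(3)] Every $f_i$ is quasi-amplified and has positive entropy, and $X_i$ has an open subset $U_i$ for which $\Per(f_i)\cap U_i$ is countable and Zariski dense in $X_i$.
\item[(4)] If $k$ is uncountable, then every $f_i$ has a Zariski dense forward orbit.
\end{itemize}
\end{theorem}

The only earlier proof known to us is the original one, to which the survey \cite[Theorem 7.1]{MZ23} also refers.
It runs as follows; the numbers are those of the arXiv version of \cite{Men}.
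If $f$ is not amplified, convex separation gives a fixed real class in $\NE(X)$ (Proposition 3.1).
One passes to the smallest face containing this class, bounds the powers of $f_*$ on that face, and shows that an isolated extremal ray returns to itself (Lemmas 4.1 and 4.2 and Theorem 4.4, which rest on \cite[Lemma 2.7 and Proposition 2.9]{MZ18}).
The induction carries an auxiliary big divisor orthogonal to all fixed pseudo-effective classes, so these classes must be lifted through each contraction (Lemma 4.5 and Theorem 4.6).
Positive entropy comes from the theorems of Kronecker and Perron-Frobenius (Lemmas 3.2, 3.3, 3.8 and 3.9), and the dense orbit comes from the fibration theorem of Amerik and Campana \cite{AC} (Theorem 2.7).

We keep Meng's plan of perturbing $\Delta$ by an effective divisor and contracting one ray at a time, but we need none of the results just listed.
The main point is Proposition \ref{prop-ray}.
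Write $f^*D-D\sim 2H+E$ with $H$ ample and $E$ effective.
Then
$$E+H+(f^n)^*H\sim f^*D_n-D_n,\qquad\text{where } D_n:=D+\sum_{j=0}^{n-1}(f^j)^*H.$$
By the cone theorem, the ampleness of the left side can be tested on finitely many curves {\it which do not depend on $n$}.
On a curve whose class is not periodic, the degree of $(f^n)^*H$ tends to infinity.
So either $f$ is amplified, or one of these curves has a periodic class.

The second ingredient is a telescoping inequality (Lemma \ref{lem-growth}).
It gives positive entropy, and it shows that $f$ stays quasi-amplified after a contraction, so that the induction needs no auxiliary hypothesis.
The dense orbit is deduced from Theorem \ref{thm-fak} by counting.
Apart from textbook material, the only result we quote in the proof is Theorem \ref{thm-fak}. As in \cite{Men}, it serves only for the density statements.

\begin{remark}
Xie has shown that quasi-amplified endomorphisms are exactly the cohomologically hyperbolic ones, and that the property passes to arbitrary factors (cf.~\cite[Theorem 1.4 and Corollary 1.6]{Xie25}).
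Corollary \ref{cor-des} below is a special case, and can also be extracted from his spectral theorem for invariant cones \cite[Theorem 1.3]{Xie25}.
The telescoping step of Lemma \ref{lem-growth} occurs in his proofs of these theorems, where it is paired with a linear form and combined with asymptotics of exponential polynomials.
Here we iterate it inside the big cone, which makes the asymptotic analysis unnecessary.
Three-term inequalities of the same shape were obtained from degree estimates by Wang \cite{Wan}, Matsuzawa and Wang \cite{MW}, and Xie \cite[Theorem 3.7]{Xie24}.
\end{remark}

\section{Preliminaries}\label{sec-pre}

This section fixes notation and states the textbook facts we use.
For a projective variety $X$, let $\N_1(X)$ be the real space of numerical classes of $1$-cycles. It is dual to $\N^1(X)$ and has dimension $\rho(X)$.
Let $\NE(X)\subseteq \N_1(X)$ be the closed cone of curves.
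By Kleiman's criterion, a Cartier divisor $H$ is ample if and only if it is positive on $\NE(X)\setminus\{0\}$.
In that case, the effective integral $1$-cycles of bounded $H$-degree fall into finitely many numerical classes (cf.~\cite[Theorem 1.18 and Corollary 1.19]{KM}).

If $\pi:X\to Y$ is a surjective morphism of projective varieties, then each curve of $Y$ is the image of a curve of $X$, so $\pi^*$ is injective on $\N^1(Y)$.
Hence, for a surjective endomorphism $f$ of $X$, the map $f^*$ on $\N^1(X)$ and its transpose $f_*$ on $\N_1(X)$ are invertible over $\Q$.
In particular, $f$ contracts no curve, so it is finite and pulls ample divisors back to ample divisors.

Now let $X$ be normal.
The big classes form an open convex cone in $\N^1(X)$, and we write
$$L\prec M\quad\text{if } M-L \text{ is big}.$$
Kodaira's lemma says that for Cartier divisors $L$ and $F$ with $L$ big, some $mL-F$ with $m>0$ is linearly equivalent to an effective divisor.
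For a generically finite surjective morphism $\pi$ of normal projective varieties, a rational class $L$ is big if and only if $\pi^*L$ is big.
See \cite[Section 2.2]{Laz} for big divisors.
It follows that $(f^*)^n$ preserves the relation $\prec$ on rational classes for every $n\in\Z$.
Also, the identities
\begin{equation}\label{eq-sum}
(f^n)^*D-D=\sum_{j=0}^{n-1}(f^j)^*(f^*D-D)=(f^*-\id)\sum_{j=0}^{n-1}(f^j)^*D
\end{equation}
show that $f^n$ is amplified (resp.~quasi-amplified) exactly when $f$ is, for any $n\ge1$.

We use the cone and contraction theorem in the following form.

\begin{theorem}\label{thm-cone}(cf.~\cite[Theorem 3.7]{KM})
Let $(X,\Theta)$ be a projective klt pair, where $\Theta$ is an effective $\Q$-divisor, and let $A$ be an ample $\Q$-divisor.
There are finitely many curves $C_1,\dots,C_s$, possibly none, each spanning a $(K_X+\Theta)$-negative extremal ray, such that
$$\NE(X)=\NE(X)_{K_X+\Theta+A\ge 0}+\sum_{j=1}^s\R_{\ge0}[C_j].$$
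For each $C=C_j$, there is a morphism $\pi:X\to Y$ onto a normal projective variety such that:
\begin{itemize}
\item[(a)] $\pi_*\mathcal{O}_X=\mathcal{O}_Y$;
\item[(b)] the curves contracted by $\pi$ are those with class in $\R_{\ge0}[C]$;
\item[(c)] every Cartier divisor $L$ with $L\cdot C=0$ is linearly equivalent to the pullback of a Cartier divisor on $Y$.
\end{itemize}
\end{theorem}

By a {\it contraction of an extremal ray} we mean a morphism satisfying (a)--(c).
These conditions imply those of \cite[Definition 4.1]{MZ20}, the definition used in \cite{Men}, and they give $\rho(Y)=\rho(X)-1$.
If $\pi$ is birational, then $X$ and $Y$ have the same rational functions, so (c) says that $\pi_*L$ is Cartier and $L=\pi^*\pi_*L$.

Finally, the rigidity lemma says that if $\pi$ satisfies (a), then a morphism from $X$ to a projective variety which is constant on each fibre of $\pi$ factors through $\pi$ (cf.~\cite[Lemma 1.15]{Deb}).

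\section{General results on quasi-amplified endomorphisms}

The Calabi-Yau assumption plays no role in this section.

\begin{lemma}\label{lem-growth}
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$, and let $H$ be a big Cartier divisor.
Put $H_n:=(f^*)^nH\in\N^1(X)$ for $n\in\Z$.
Then there is $\delta>0$ such that
$$\delta(1+\delta)^{n-1}H\prec H_n+H_{-n}\qquad\text{for all } n\ge1.$$
\end{lemma}
\begin{proof}
Choose $D$ with $f^*D-D$ big. After passing to a multiple of $D$, we have $H\prec f^*D-D$.
Choose a rational $\delta>0$ with $-H\prec\delta D\prec H$, and put $T_n:=\sum_{|j|\le n}H_j$.
For $n\ge1$, telescoping gives
$$\delta T_{n-1}\prec\delta\sum_{j=-n}^{n-1}H_j\prec\delta\bigl((f^*)^nD-(f^*)^{-n}D\bigr)\prec H_n+H_{-n}.$$
The right side equals $T_n-T_{n-1}$, so $(1+\delta)T_{n-1}\prec T_n$.
Since $T_0=H$, the class $T_{n-1}-(1+\delta)^{n-1}H$ is big or zero.
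Substituting this into the left side proves the lemma.
\end{proof}

\begin{corollary}\label{cor-des}(cf.~\cite{Xie25})
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$ of dimension $d>0$.
\begin{itemize}
\item[(1)] The map $f$ has positive entropy.
\item[(2)] Let $\pi:X\to Y$ be a birational morphism to a normal projective variety, and let $g$ be an endomorphism of $Y$ with $g\circ\pi=\pi\circ f$. Then $g$ is quasi-amplified.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Apply Lemma \ref{lem-growth} with $H$ ample.
Then $(H_n+H_{-n})\cdot H^{d-1}$ grows at least exponentially, so not all eigenvalues of $f^*$ have modulus $1$.
Their product is a nonzero integer, so one of them has modulus $>1$.

(2) Apply Lemma \ref{lem-growth} with $H=\pi^*A$, where $A$ is an ample Cartier divisor on $Y$.
For large $n$, the class $H_n-2H+H_{-n}$ is big.
Hence so is its pullback by $f^n$, which is
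$$H_{2n}-2H_n+H=\pi^*\bigl((g^n)^*L-L\bigr),\qquad\text{where } L:=(g^n)^*A-A.$$
Thus $(g^n)^*L-L$ is big. As $g$ is surjective, it is quasi-amplified by \eqref{eq-sum}.
\end{proof}

Part (1) of the next lemma is contained in the proof of \cite[Theorem 5.1]{Fak}.
Part (2) is \cite[Theorem 2.7]{Men}; we prove it by a standard argument with fields of definition, in place of \cite{AC}.

\begin{lemma}\label{lem-orbit}
Let $g$ be an amplified endomorphism of a projective variety $Y$.
\begin{itemize}
\item[(1)] The set $\Per(g)$ is countable and Zariski dense.
\item[(2)] If $k$ is uncountable, then $g$ has a Zariski dense forward orbit.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $g^*D-D$ be ample and $n\ge1$.
The line bundle of $(g^n)^*D-D$ is ample by \eqref{eq-sum}, and it is trivial on the fixed locus $\Fix(g^n)$.
So $\Fix(g^n)$ is finite. Density is Theorem \ref{thm-fak}.

(2) Embed $Y$ in a projective space.
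By (1), all points of $\Per(g)$ have homogeneous coordinates in one countable subfield $k_0\subseteq k$.
Let $Z\subseteq Y$ be an irreducible closed subvariety which is periodic, say $g^m(Z)=Z$ with $m\ge1$.
Then $g^m|_Z$ is amplified, so $Z\cap\Per(g)$ is dense in $Z$ by Theorem \ref{thm-fak}.
In each degree, the forms vanishing on $Z$ are therefore the solutions of a linear system with coefficients in $k_0$.
So $Z$ is cut out by finitely many forms over $k_0$, and there are only countably many such $Z$.

Since $k$ is uncountable and $g$ is surjective, some $y\in Y$ lies outside all the sets $g^{-n}(Z)$, where $n\ge0$ and $Z\ne Y$ is periodic.
Let $W_n$ be the closure of $\{g^j(y)\mid j\ge n\}$.
Then $g(W_n)=W_{n+1}\subseteq W_n$, so $g(W_n)=W_n$ for large $n$.
For such $n$, the map $g$ permutes the irreducible components of $W_n$, so they are periodic.
One of them contains $g^n(y)$, and it equals $Y$ by the choice of $y$.
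\end{proof}

\section{Periodic rays and proof of Theorem \ref{main-thm}}

\begin{proposition}\label{prop-ray}
Let $X$ be of klt Calabi-Yau type, and let $f$ be an endomorphism of $X$ which is quasi-amplified but not amplified.
Then there is a birational contraction of an extremal ray $\R_{\ge0}[C]$, where $C$ is a curve with $f^m_*[C]=[C]$ for some $m\ge1$.
\end{proposition}
\begin{proof}
Let $(X,\Delta)$ be klt with $\Delta\ge0$ and $K_X+\Delta\equiv0$, and fix an ample Cartier divisor $H$.
By Kodaira's lemma, there are Cartier divisors $D$ and $E\ge0$ with
$$f^*D-D\sim 2H+E.$$
For a small rational $\epsilon>0$, the pair $(X,\Delta+\epsilon E)$ is klt (cf.~\cite[Corollary 2.35]{KM}).
Theorem \ref{thm-cone}, with $\Theta=\Delta+\epsilon E$ and $A=\epsilon H$, gives
\begin{equation}\label{eq-cone}
\NE(X)=\NE(X)_{E+H\ge0}+\sum_{j=1}^s\R_{\ge0}[C_j],\qquad E\cdot C_j<0.
\end{equation}
The contraction of each $\R_{\ge0}[C_j]$ is birational, because all the curves it contracts lie in $\Supp E$.

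Suppose that no $[C_j]$ is periodic under $f_*$.
As $f_*$ is injective, for each $j$ the effective integral cycles $f^n_*C_j$ with $n\ge0$ have pairwise distinct classes.
Only finitely many of these classes have $H$-degree below a given bound, so
$$(f^n)^*H\cdot C_j=H\cdot f^n_*C_j\longrightarrow+\infty.$$
Hence, for large $n$, the divisor $A_n:=E+H+(f^n)^*H$ is positive on $C_1,\dots,C_s$.
It is also positive on $\NE(X)_{E+H\ge0}\setminus\{0\}$, since $(f^n)^*H$ is ample.
So $A_n$ is ample by \eqref{eq-cone} and Kleiman's criterion.
But
$$A_n\sim(f^*D-D)+\bigl((f^n)^*H-H\bigr)=(f^*-\id)\Bigl(D+\sum_{l=0}^{n-1}(f^l)^*H\Bigr).$$
Thus $f$ is amplified, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We construct a sequence satisfying (1) and (2) by induction on $\rho(X)$.
If $f$ is amplified, take $r=1$.
Otherwise, let $\pi:X\to Y$ be the contraction given by Proposition \ref{prop-ray}, and replace $f$ by $f^m$, so that $f_*[C]=[C]$.
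Then $\pi\circ f$ contracts every curve that $\pi$ contracts, so it is constant on the connected fibres of $\pi$.
The rigidity lemma gives $g:Y\to Y$ with $g\circ\pi=\pi\circ f$, and $g$ is quasi-amplified by Corollary \ref{cor-des}(2).

Put $\Delta_Y:=\pi_*\Delta$.
Applying Theorem \ref{thm-cone}(c) to a Cartier multiple of $K_X+\Delta$, we see that $K_Y+\Delta_Y$ is $\Q$-Cartier and that $K_X+\Delta=\pi^*(K_Y+\Delta_Y)$.
So $K_Y+\Delta_Y\equiv0$, and $(Y,\Delta_Y)$ is klt because the two pairs have the same discrepancies (cf.~\cite[Lemma 2.30]{KM}).
Since $\rho(Y)<\rho(X)$, induction gives the rest of the sequence for an iterate of $g$, and we replace $f$ by the corresponding iterate.

By Corollary \ref{cor-des}, every $f_i$ is quasi-amplified and has positive entropy.
Let $p:X_i\to X_r$ be the composite morphism.
Choose a dense open set $V\subseteq X_r$ over which $p$ is an isomorphism, and put $U_i:=p^{-1}(V)$.
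A point $x\in U_i$ is the only point in its fibre, so $f_i^n(x)=x$ if and only if $f_r^n(p(x))=p(x)$.
Thus $p$ identifies $\Per(f_i)\cap U_i$ with $\Per(f_r)\cap V$, and (3) follows from Lemma \ref{lem-orbit}(1).

If $k$ is uncountable, Lemma \ref{lem-orbit}(2) gives $x\in X_i$ such that the $f_r$-orbit of $p(x)$ is dense.
The closure of the $f_i$-orbit of $x$ then maps onto $X_r$, so it has dimension $\dim X_i$ and equals $X_i$.
This proves (4).
\end{proof}

\begin{remark}
In \cite[Theorem 4.6]{Men}, the theorem is restated together with the data carried by the original induction.
We did not need these data, but they can be recovered afterwards.
Let $f$ be the final iterate, and let $C_i$ now denote the curve spanning the ray of $\pi_i$.
Then $(f_i)_*[C_i]=[C_i]$ by construction.
Our pairs satisfy $K_{X_i}+\Delta_i\sim_{\Q}0$, as does every projective klt pair with numerically trivial log canonical divisor (cf.~\cite[Chapter V, Corollary 4.9]{Nak}).
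What remains is the following.

{\it For every Cartier divisor $D$ on $X$, there are Cartier divisors $B_i$ on $X_i$ with $B_1=f^*D-D$ and $B_i=\pi_i^*B_{i+1}$.
They are big if $B_1$ is big, and $B_i\cdot z=0$ for every $z\in\NE(X_i)$ fixed by $(f_i)_*$.}

Indeed, suppose that $B_i$ exists for all $D$, where $i<r$.
Take a curve $\Gamma\subseteq X$ mapping onto $C_i$, with degree $e$ say.
For every $n\in\Z$, the class $f_*^n[\Gamma]$ is a positive multiple of the class of a curve and pushes forward to $e[C_i]$.
So $(D\cdot f_*^n[\Gamma])_{n\in\Z}$ is an arithmetic progression with difference $e\,B_i\cdot C_i$.
If $D$ is ample, all its terms are positive, so the difference is zero; this is the idea of \cite[Lemma 4.5]{Men}.
By linearity, $B_i\cdot C_i=0$ for all $D$, and Theorem \ref{thm-cone}(c) gives $B_{i+1}$.
Bigness descends because $\pi_i$ is birational.
Finally, the image of $z$ in $\NE(X_r)$ is fixed, hence orthogonal to an ample divisor of the form $f_r^*L-L$, hence zero.
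As $B_i$ is pulled back from $X_r$, we get $B_i\cdot z=0$.
\end{remark}

\end{document}
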